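\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\hat{\mathbb{Z}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Elliptic curve constants and the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jones's theorem on the moments of the Lang--Trotter, Koblitz and cyclicity constants over a box of elliptic curves. Under the same hypothesis it yields a stronger bound, which depends only on the shorter side of the box.
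\end{abstract}

\section{Introduction}

Fix an integer $r$. Given an elliptic curve $E$ over $\Q$, one may count the good primes $p\le x$ for which the trace of Frobenius is $r$, for which $E(\F_p)$ has prime order, or for which $E(\F_p)$ is cyclic. The Lang--Trotter conjecture \cite{lt}, the Koblitz conjecture (as corrected in \cite{zkoblitz}) and the cyclicity conjecture predict that these counts are asymptotic to
\[
C_{E,r}\frac{\sqrt x}{\log x},\qquad
C_{E,\mathrm{prime}}\frac{x}{\log^2x},\qquad
C_{E,\mathrm{cyclic}}\frac{x}{\log x}
\]
respectively. For $A,B\ge2$, let $\cC$ be the family of equations
\[
E:\ Y^2=X^3+aX+b,\qquad (a,b)\in\Z^2,\quad |a|\le A,\quad |b|\le B,
\]
with $\Delta_E=-16(4a^3+27b^2)\neq0$, so that $|\cC|\asymp AB$. On average over suitable families $\cC$, asymptotics of the predicted shape are known by work of Fouvry and Murty \cite{fm}, David and Pappalardi \cite{dp}, Balog, Cojocaru and David \cite{bcd}, and Banks and Shparlinski \cite{bs}. They involve universal constants $C_r$, $C_{\mathrm{prime}}$ and $C_{\mathrm{cyclic}}$.

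\begin{notation}
The pair $(C_E,C)$ stands for any of
\[
(C_{E,r},C_r),\qquad (C_{E,\mathrm{prime}},C_{\mathrm{prime}}),\qquad
(C_{E,\mathrm{cyclic}},C_{\mathrm{cyclic}}).
\]
We fix a positive integer $k$ and put $N=\min\{A,B\}$. Implied constants may depend on $k$ and $r$. Euler's function is denoted by $\varphi$.
\end{notation}

Jones \cite{jones} showed that $C_E$ is close to $C$ on average, provided that the following question of Serre \cite{serre72} has a positive answer.

\begin{question}\label{uniformity}
Is there a constant $c$ such that the mod $\ell$ Galois representation of every elliptic curve over $\Q$ without complex multiplication (CM) is surjective for all primes $\ell>c$?
\end{question}

(See \cite{turcas} for recent developments on this question.) Under this hypothesis, his main theorem \cite[Theorem 6]{jones} states that, for a certain $\gamma>0$ and all $\ve>0$,
\begin{equation}\label{jonesbound}
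\frac1{|\cC|}\sum_{E\in\cC}|C_E-C|^k\ll_\ve
\max\left\{\left(\frac{A^\ve\log B}{B}\right)^{\frac k{k+1}},
\frac{\log^{3k+\gamma}(A^3+B^2)}{\sqrt N}\right\}.
\end{equation}
We will prove

\begin{theorem}\label{main}
If the answer to Question \ref{uniformity} is yes, then
\[
\frac1{|\cC|}\sum_{E\in\cC}|C_E-C|^k\ll\frac{\log^2N}{\sqrt N}.
\]
\end{theorem}

The right side is at most the second term in \eqref{jonesbound}, so \eqref{jonesbound} follows. So does the form given in the journal version of \cite{jones}, whose second term is $N^{-1/2}\log^\gamma N$ for some $\gamma$. Moreover, no relation between $A$ and $B$ is needed any longer for convergence.

\begin{corollary}
If the answer to Question \ref{uniformity} is yes, then the mean of $C_E$ over $\cC$ tends to $C$ as $\min\{A,B\}\to\infty$.
\end{corollary}

For Serre curves, defined in Section \ref{serrecurves}, no hypothesis is required.

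\begin{theorem}\label{uncond}
For every $\ve>0$,
\[
\frac1{|\cC|}\sum_{\substack{E\in\cC\\ E\text{ a Serre curve}}}|C_E-C|^k
\ll_\ve\min\left\{\frac{\log^2N}{\sqrt N},\ \frac{A^\ve\log^2B}{B}\right\}.
\]
\end{theorem}

Only the first of these two bounds is used for Theorem \ref{main}. We include the second because it implies the unconditional bound $A^\ve(\log B/B)^{k/(k+1)}$ of \cite[Theorem 9]{jones}.

The original proof of \eqref{jonesbound} evaluates each of the three constants exactly for Serre curves, counts ideals in quadratic fields, and counts matrices of given trace and determinant modulo prime powers. It then invokes a bound for the level of the Galois image \cite{jonestc} and the theorem that almost all curves are Serre curves \cite{jonessc}, which rests on a trace formula and on the Masser--W\"ustholz estimates. Our proof of Theorem \ref{main} uses none of these five ingredients. One estimate over $\F_\ell$ handles all three constants for Serre curves. The other non-CM curves have bounded constants and fail to have surjective image at one fixed level. Both kinds of curves are then counted by the large sieve. Apart from textbook material, the only input is Arai's uniform open image theorem at a single prime (Theorem \ref{arai}). Uniformity of this kind also enters the original proof, through \cite{jonestc}.

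\section{Acknowledgments}

The division into Serre curves and other curves is that of Jones \cite{jones}, and Section \ref{second} is a condensed form of his ideal count. Writing a correction factor as a product of local character averages is the method of Lenstra, Moree and Stevenhagen \cite{lms}, developed for elliptic curves by Brau \cite{brau}; a counting version appears in \cite{jones}. The observation that $C_{E,r}/C_r$ is at most the index of the Galois image is due to Zywina \cite[Lemma 6.1]{zbounds}. That paper and the work of Lee, Mayle and Wang \cite{lmw} are the closest later treatments of the problem. They obtain variants of \eqref{jonesbound} without assuming anything about Question \ref{uniformity}, which we do not attempt, and they continue to rely on \cite{jonessc}.

The conclusion of Proposition \ref{level} was noted by Zywina \cite[\S2]{zindices}, and our direct proof adapts \cite[Ch.~IV, \S3.4]{serrebook}. Commutator subgroups and Hilbert irreducibility are used to produce large Galois images in \cite{zhilbert}, and a related use of the large sieve on discriminants occurs in \cite[\S6]{zmaximal}.

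\section{The constants}

Let $G(E)\subseteq GL_2(\Zh)$ be the image of $\mathrm{Gal}(\overline{\Q}/\Q)$ acting on the torsion of $E$, and let $G_n(E)$ be its reduction modulo $n$. We recall the definitions of the constants from \cite[\S3]{jones}.

\subsection{Curves with complex multiplication}

Let $E$ have CM by an order in the field $K$. There are nine possible fields $K$, and $j(E)$ is one of thirteen integers. All we need is the bound
\begin{equation}\label{cmbound}
C_E\ll\bigl(|\Delta_E|/\varphi(|\Delta_E|)\bigr)^2.
\end{equation}
The constant $C_{E,r}$ is by definition a bounded factor times a quantity depending only on $r$ and $K$, so it is $O(1)$. The constant $C_{E,\mathrm{cyclic}}=\sum_n\mu(n)/|G_n(E)|$ is a limit of proportions, by inclusion and exclusion, so it lies in $[0,1]$. Finally,
\[
C_{E,\mathrm{prime}}=\prod_{\ell\mid6\Delta_E}\frac{\theta_\ell}{1-1/\ell}
\prod_{\ell\nmid6\Delta_E}\lambda_\ell,\qquad
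\lambda_\ell=1-\chi_K(\ell)\frac{\ell^2-\ell-1}{(\ell-\chi_K(\ell))(\ell-1)^2},
\]
where $\theta_\ell$ is the proportion of $g\in G_\ell(E)$ with $\det(1-g)\ne0$, and $\chi_K$ is the character of $K$. For $\ell\ge5$ we have $0<\lambda_\ell=1-\chi_K(\ell)/\ell+O(\ell^{-2})$. Thus $\prod_{\ell\ge5}\lambda_\ell$ converges to a number depending only on $K$, and deleting the factors with $\ell\mid\Delta_E$ multiplies it by $O(|\Delta_E|/\varphi(|\Delta_E|))$. The product over $\ell\mid6\Delta_E$ is also $O(|\Delta_E|/\varphi(|\Delta_E|))$, which gives \eqref{cmbound}.

\subsection{Curves without complex multiplication}

For each power $q$ of a prime $\ell$, define $X_q\subseteq GL_2(\Z/q\Z)$ by the following table, which also defines a weight $w(n)$ and a number $\kappa$.
\[
\begin{array}{l|l|c|c}
 & \text{condition for } g\in X_q & w(n) & \kappa\\ \hline
\text{Lang--Trotter} & \tr g\equiv r \pmod q & n & 2/\pi\\
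\text{Koblitz} & \det(1-g)\not\equiv0\pmod\ell & n/\varphi(n) & 1\\
\text{cyclicity} & g\not\equiv1\pmod\ell & 1 & 1
\end{array}
\]
These sets are nonempty. Put $X_n=\prod_{q\,\|\,n}X_q\subseteq GL_2(\Z/n\Z)$. For a subgroup $H$ of $GL_2(\Z/n\Z)$ put
\[
f(n,H)=w(n)\frac{|X_n\cap H|}{|H|},\qquad f(n)=f(n,GL_2(\Z/n\Z)).
\]
If $E$ has no CM, then $G(E)$ is open \cite{serre72}, so there is a least $m=m_E$ such that $G(E)$ is the full preimage of $G_m(E)$. The constants are
\[
C_E=\kappa\, f(m,G_m(E))\prod_{\ell\nmid m}f(\ell),\qquad
C=\kappa\prod_\ell f(\ell).
\]
(In the cyclicity case, inclusion and exclusion gives the more familiar expression $f(m,G_m(E))=\sum_{n\mid m}\mu(n)/|G_n(E)|$.)

\begin{lemma}\label{ratio}
If $E$ has no CM and $m=m_E$, then
\[
C_E=C\cdot[GL_2(\Zh):G(E)]\cdot\frac{|X_m\cap G_m(E)|}{|X_m|}.
\]
\end{lemma}

\begin{proof}
The function $f(n)$ is multiplicative, and $f(q)=f(\ell)$ when $q$ is a power of $\ell$. The latter is clear in the last two cases. In the first case it holds because a proportion $\ell/q$ of the lifts of any element of $X_\ell$ lie in $X_q$. Hence $\prod_{\ell\mid m}f(\ell)=f(m)$, and so $C_E=C\,f(m,G_m(E))/f(m)$, as claimed.
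\end{proof}

We will apply this formula twice. For a Serre curve the index is $2$ and the last factor is close to $1/2$ (Section \ref{overserre}). For the other non-CM curves we bound the index and use only that the last factor is at most $1$ (Section \ref{overothers}).

\section{Serre curves}\label{serrecurves}

Write $\Delta_E=d_Ey^2$ with $y\in\Z$ and $d_E$ squarefree. Identify $\Zh^\times$ with the Galois group of the maximal cyclotomic extension of $\Q$, and let $\psi_E:\Zh^\times\to\{\pm1\}$ give the action on $\sqrt{d_E}$. Define
\[
\chi_E:GL_2(\Zh)\to\{\pm1\},\qquad \chi_E(g)=\sgn(g\bmod2)\,\psi_E(\det g),
\]
where $\sgn$ is the sign character of $GL_2(\F_2)\simeq S_3$. This character is nontrivial, already on $SL_2(\Zh)$. Its component at an odd prime $\ell\mid d_E$ is the Legendre symbol $\bigl(\frac{\det g}{\ell}\bigr)$, and its component at any other odd prime is trivial.

By the Weil pairing, the determinant on $G(E)$ is the cyclotomic character. So on $G(E)$ both factors of $\chi_E$ give the action on $\sqrt{\Delta_E}$, and we obtain Serre's observation that $G(E)\subseteq\ker\chi_E$.

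\begin{definition}
We call $E$ a \emph{Serre curve} when $G(E)=\ker\chi_E$, or equivalently when $[GL_2(\Zh):G(E)]\le2$.
\end{definition}

Such a curve has no CM, since CM curves have Galois image of infinite index. Write $G'$ for the closed commutator subgroup of a profinite group $G$. As $\det G(E)=\Zh^\times$, we have
\begin{equation}\label{index}
[GL_2(\Zh):G(E)]=[SL_2(\Zh):G(E)\cap SL_2(\Zh)]\le[SL_2(\Zh):G(E)'].
\end{equation}

\begin{lemma}\label{criterion}
If $G(E)'=GL_2(\Zh)'$, then $E$ is a Serre curve.
\end{lemma}

\begin{proof}
The matrix $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and its transpose generate $SL_2(\Z)$, which is dense in $SL_2(\Zh)$. In $GL_2(\Z)$, the matrix $u$ is conjugate both to its transpose and to its inverse. So $SL_2(\Zh)/GL_2(\Zh)'$ has order at most $2$, and \eqref{index} applies.
\end{proof}

\section{The contribution of Serre curves}\label{overserre}

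\subsection{The constant of a Serre curve}

\begin{proposition}\label{close}
If $E$ is a Serre curve, then $|C_E-C|\le C/\varphi(|d_E|)$.
\end{proposition}

\begin{proof}
Here $m=m_E$ is the least modulus through which $\chi_E$ factors, so each odd prime dividing $d_E$ divides $m$ exactly once. Write $\chi_E=\prod_{q\,\|\,m}\chi_q$. The indicator function of $G_m(E)$ is $(1+\chi_E)/2$, so Lemma \ref{ratio} gives
\[
C_E-C=\frac{C}{|X_m|}\sum_{g\in X_m}\chi_E(g)
=C\prod_{q\,\|\,m}\Bigl(\frac1{|X_q|}\sum_{g\in X_q}\chi_q(g)\Bigr).
\]
Every factor of the product has absolute value at most $1$. It therefore suffices to bound the factor at an odd prime $\ell\mid d_E$ by $1/(\ell-1)$.

The number of matrices over $\F_\ell$ with trace $t$ and determinant $\delta$ is within $\ell$ of $\ell^2$. Indeed, it is the number of solutions of $yz=x(t-x)-\delta$. Each $x$ gives $\ell-1$ pairs $(y,z)$, and $\ell$ further pairs if the right side vanishes, which happens for at most two $x$.

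Consequently the number $n_\delta$ of elements of $X_\ell$ with determinant $\delta\in\F_\ell^\times$ satisfies $|n_\delta-T|\le\ell$, where in the three cases
\[
T=\ell^2,\qquad T=(\ell^3-\ell)-\ell^2,\qquad T=\ell^3-\ell.
\]
(In the second case we discard the matrices of trace $1+\delta$, and in the third at most one matrix.) Always $T\ge\ell^2$. Since the Legendre symbol sums to zero, the factor at $\ell$ has absolute value
\[
\frac{\bigl|\sum_\delta\bigl(\frac\delta\ell\bigr)(n_\delta-T)\bigr|}{\sum_\delta n_\delta}
\le\frac{(\ell-1)\ell}{(\ell-1)(\ell^2-\ell)}=\frac1{\ell-1}.\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{reduction}
\sum_{\substack{E\in\cC\\ E\text{ a Serre curve}}}|C_E-C|^k
\ll\sum_{\substack{E\in\cC\\ E\text{ a Serre curve}}}\frac1{\varphi(|d_E|)}.
\end{equation}

\subsection{Averaging by the large sieve}

Let $\cP$ be a set of primes of positive natural density and let $0<\nu<1$. Call $S\subseteq\Z^2$ \emph{sifted}, with parameters $(\cP,\nu)$, if it meets at most $\nu p^2$ residue classes modulo each $p\in\cP$. The large sieve \cite[Theorem 10.1.1]{topics} shows that the number of points of such a set in a square of side $N$, with arbitrary centre, is
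\[
\ll\frac{N^2}{1+\frac{1-\nu}{\nu}\,|\{p\in\cP:p\le\sqrt N\}|}
\ll_{\cP,\nu}N^{3/2}\log N.
\]
Our box is covered by $O(AB/N^2)$ such squares. Identifying each curve with its pair $(a,b)$, we obtain
\begin{equation}\label{sieve}
\frac{|S\cap\cC|}{|\cC|}\ll_{\cP,\nu}\frac{\log N}{\sqrt N}.
\end{equation}

\begin{lemma}\label{fixedd}
Uniformly in $d$, the proportion of $E\in\cC$ with $d_E=d$ is $O(N^{-1/2}\log N)$.
\end{lemma}

\begin{proof}
If $d_E=d$, then for some integer $y$ we have
\begin{equation}\label{conic}
432b^2+dy^2=-64a^3.
\end{equation}
Fix a prime $p\ge5$ and a nonzero class $a$ modulo $p$. If $p\mid d$, at most two classes $b$ are possible. If $p\nmid d$, then \eqref{conic} is a smooth conic over $\F_p$ and has at most $p+1$ points. At most two of them have $y=0$, and the rest come in pairs $(b,\pm y)$. In either case at most $(p+3)/2$ classes $b$ occur. Allowing for $a\equiv0$, the number of classes $(a,b)$ is at most
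\[
p+\tfrac12(p-1)(p+3)\le\tfrac9{10}p^2.
\]
So \eqref{sieve} applies with parameters independent of $d$.
\end{proof}

Recall that $\sum_{n\le x}1/\varphi(n)\ll\log x$ for $x\ge2$, and that $\varphi(n)\gg\sqrt n$. Separating the curves with $|d_E|\le N$ from the rest, we find
\[
\frac1{|\cC|}\sum_{E\in\cC}\frac1{\varphi(|d_E|)}
\ll\frac{\log N}{\sqrt N}\sum_{n\le N}\frac1{\varphi(n)}+\frac1{\sqrt N}
\ll\frac{\log^2N}{\sqrt N}.
\]
With \eqref{reduction}, this proves the first bound of Theorem \ref{uncond}.

\subsection{The second bound}\label{second}

This subsection is not needed for Theorem \ref{main}. Serre curves have $a\ne0$, since they have no CM. Fix $a\neq0$ and $d$, and put $n=192|a|^3$. A solution of \eqref{conic} gives algebraic integers
\[
\alpha,\beta=36b\pm y\sqrt{-3d}\ \in F=\Q(\sqrt{-3d}),\qquad
\alpha+\beta=72b,\quad\alpha\beta=-192a^3,
\]
and $\alpha$ determines $b$. The ideal $(\alpha)$ divides $n$. As $[F:\Q]\le2$, there are at most $\tau(n)^2\ll_\ve A^{\ve/2}$ choices for this ideal, where $\tau$ is the divisor function. If $|b|\le B$, then $|\alpha|$ and $|\beta|$ are at most $R=72B+\sqrt n$, and hence $R^{-1}\le|\alpha|\le R$. The units of $F$ are either at most six in number, or are the numbers $\pm\eta^i$ for some $\eta\ge(1+\sqrt5)/2$. So each ideal has $O(\log R)$ generators in this range.

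Summing over $a$, we see that $O_\ve(A^{1+\ve/2}\log AB)$ Serre curves in $\cC$ have $d_E=d$. Since $|d_E|\ll A^3+B^2$, the right side of \eqref{reduction} is
\[
\ll_\ve A^{1+\ve/2}\log^2(AB)\ll_\ve A^{1+\ve}\log^2B.
\]
Dividing by $|\cC|$ completes the proof of Theorem \ref{uncond}.

\section{The contribution of non-Serre curves}\label{overothers}

We now assume that the answer to Question \ref{uniformity} is yes, and fix a value $c\ge5$ for its constant.

\subsection{Reduction to a fixed level}

The following result \cite[Theorem 1.2]{arai} is unconditional. It is a consequence of Faltings's theorem on rational points of curves.

\begin{theorem}[Arai]\label{arai}
For each prime $\ell$ there is an integer $n\ge1$ such that, for every non-CM curve $E$ over $\Q$, the projection of $G(E)$ to $GL_2(\Z_\ell)$ contains $1+\ell^nM_2(\Z_\ell)$.
\end{theorem}

We also use two standard facts, valid for primes $p\ge5$ \cite[Ch.~IV, \S3.4]{serrebook}.
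\begin{itemize}
\item[(i)] Every proper subgroup of the simple group $PSL_2(\F_p)$ is solvable or isomorphic to $A_5$.
\item[(ii)] No proper closed subgroup of $SL_2(\Z_p)$ maps onto $SL_2(\F_p)$.
\end{itemize}
Let $\Gamma(M)$ be the kernel of $SL_2(\Zh)\to SL_2(\Z/M\Z)$.

\begin{proposition}\label{level}
There is an integer $M$ such that $G(E)'\supseteq\Gamma(M)$ for every non-CM curve $E$ over $\Q$.
\end{proposition}

\begin{proof}
Write $G=G(E)$, and view each $GL_2(\Z_\ell)$ as a subgroup of $GL_2(\Zh)$.

First let $\ell>c$. Then $G'$ maps onto $GL_2(\F_\ell)'=SL_2(\F_\ell)$. Put $D=G'\cap SL_2(\Z_\ell)$. The image of $D$ in $SL_2(\F_\ell)$ is normal, so it is central or is the whole group. If it were central, $PSL_2(\F_\ell)$ would be a continuous quotient of $G'/D$, which is a closed subgroup of $\prod_{p\ne\ell}SL_2(\Z_p)$. By the Jordan--H\"older theorem it would be a subquotient of $PSL_2(\F_p)$ for some $p\ge5$ other than $\ell$. This contradicts (i), because $\ell\ge7$. Hence $D=SL_2(\Z_\ell)$ by (ii). It follows that
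\[
G'=H'\times\prod_{\ell>c}SL_2(\Z_\ell),
\]
where $H$ is the projection of $G$ to $\prod_{\ell\le c}GL_2(\Z_\ell)$.

Now let $\ell\le c$, and put $e=\prod_{p\le c}|GL_2(\F_p)|$. If $h=(h_p)\in H$, then each $h_p^e$ lies in the pro-$p$ group $1+pM_2(\Z_p)$. Raise $h^e$ to integer exponents which tend to $1$ in $\Z_\ell$ and to $0$ in $\Z_p$ for the other $p\le c$. In the limit we find that the single component $h_\ell^e$ belongs to $H$. By Theorem \ref{arai}, $h_\ell$ can be any element of $1+\ell^nM_2(\Z_\ell)$, where $n\ge2$ is independent of $E$. The exponential and logarithm show that the $e$-th powers of these elements make up $1+e\ell^nM_2(\Z_\ell)$, so $H$ contains this group.

The commutator subgroup of $1+e\ell^nM_2(\Z_\ell)$ is open in $SL_2(\Z_\ell)$: commutators with a diagonal matrix give all upper and lower unipotent matrices near $1$, and these generate an open subgroup. Thus $H'$ contains an open subgroup of $\prod_{\ell\le c}SL_2(\Z_\ell)$ which does not depend on $E$, and the proposition follows.
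\end{proof}

\begin{corollary}\label{consequence}
Let $E$ be a non-CM curve over $\Q$. Then
\[
0\le C_E\le C\,|SL_2(\Z/M\Z)|.
\]
If moreover $G_M(E)=GL_2(\Z/M\Z)$, then $E$ is a Serre curve.
\end{corollary}

\begin{proof}
The inequality follows from Lemma \ref{ratio} and \eqref{index}. If $G_M(E)=GL_2(\Z/M\Z)$, then $G(E)'$ and $GL_2(\Zh)'$ have the same image modulo $M$. Both lie between $\Gamma(M)$ and $SL_2(\Zh)$, so they are equal, and Lemma \ref{criterion} applies.
\end{proof}

\subsection{Summing over non-CM curves}

It is classical that the $M$-th division field of the generic curve $Y^2=X^3+aX+b$ has Galois group $GL_2(\Z/M\Z)$ over the function field $\Q(a,b)$; see \cite[Ch.~6, \S3]{lang}. We apply Hilbert's irreducibility theorem in its sieve form, which goes back to Cohen \cite{cohen}.

\begin{theorem}[{\cite[\S\S3.3 and 3.6]{topics}}]
Given a finite Galois extension of $\Q(a,b)$, specialization preserves its Galois group for all $(a,b)\in\Z^2$ outside a thin set. Every thin subset of $\Z^2$ is a finite union of sifted sets.
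\end{theorem}

As $M$ is fixed, \eqref{sieve} shows that $G_M(E)\neq GL_2(\Z/M\Z)$ for a proportion $O(N^{-1/2}\log N)$ of the curves in $\cC$. By Corollary \ref{consequence}, these include all the non-CM curves which are not Serre curves, and each of the latter has $|C_E-C|\ll1$. Therefore
\begin{equation}\label{noncm}
\frac1{|\cC|}\sum_{\substack{E\in\cC\text{ without CM}\\ E\text{ not a Serre curve}}}|C_E-C|^k
\ll\frac{\log N}{\sqrt N}.
\end{equation}

\subsection{Summing over CM curves}

To a CM curve in $\cC$ attach the positive integer $t=|b|$ if $b\ne0$, and $t=|a|$ if $b=0$. In these two cases we have
\[
(j(E)-1728)\,\Delta_E=(864b)^2\qquad\text{and}\qquad\Delta_E=-64a^3
\]
respectively. Since $j(E)$ is one of thirteen integers, each $t$ arises from $O(1)$ curves, and every prime factor of $\Delta_E$ divides $6t$. Hence \eqref{cmbound} gives
\[
|C_E-C|^k\ll\bigl(t/\varphi(t)\bigr)^{2k}
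\ll\prod_{p\mid t}(1+p^{-1/2})\le\sum_{s\mid t}s^{-1/2}.
\]
The sum of the right side over $t\le\max\{A,B\}$ is at most $\zeta(3/2)\max\{A,B\}$. Thus
\begin{equation}\label{cm}
\frac1{|\cC|}\sum_{E\in\cC\text{ with CM}}|C_E-C|^k\ll\frac{\max\{A,B\}}{AB}=\frac1N.
\end{equation}
Adding \eqref{noncm}, \eqref{cm} and the first bound of Theorem \ref{uncond} proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{arai} K. Arai, \emph{On uniform lower bound of the Galois images associated to elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008); arXiv:math/0703686.

\bibitem{bcd} A. Balog, A. C. Cojocaru and C. David, \emph{Average twin prime conjecture for elliptic curves}, Amer. J. Math. \textbf{133} (2011).

\bibitem{bs} W. D. Banks and I. E. Shparlinski, \emph{Sato--Tate, cyclicity, and divisibility statistics on average for elliptic curves of small height}, Israel J. Math. \textbf{173} (2009).

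\bibitem{brau} J. Brau, \emph{Character sums for elliptic curve densities}, arXiv:1703.04154.

\bibitem{cohen} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. (3) \textbf{43} (1981).

\bibitem{dp} C. David and F. Pappalardi, \emph{Average Frobenius distributions of elliptic curves}, Internat. Math. Res. Notices (1999).

\bibitem{fm} E. Fouvry and M. R. Murty, \emph{On the distribution of supersingular primes}, Canad. J. Math. \textbf{48} (1996).

\bibitem{jones} N. Jones, \emph{Averages of elliptic curve constants}, arXiv:0711.3484 (2007); revised version in Math. Ann. \textbf{345} (2009). Definitions and numbering refer to the arXiv version.

\bibitem{jonestc} N. Jones, \emph{A bound for the torsion conductor of a non-CM elliptic curve}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem{jonessc} N. Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. \textbf{362} (2010).

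\bibitem{lang} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem{lt} S. Lang and H. Trotter, \emph{Frobenius distributions in $GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem{lmw} S. M. Lee, J. Mayle and T. Wang, \emph{Opposing average congruence class biases in the cyclicity and Koblitz conjectures for elliptic curves}, arXiv:2408.16641.

\bibitem{lms} H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, \emph{Character sums for primitive root densities}, arXiv:1112.4816.

\bibitem{serrebook} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem{topics} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{turcas} G. C. Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

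\bibitem{zmaximal} D. Zywina, \emph{Elliptic curves with maximal Galois action on their torsion points}, arXiv:0809.3482.

\bibitem{zkoblitz} D. Zywina, \emph{A refinement of Koblitz's conjecture}, arXiv:0909.5280.

\bibitem{zhilbert} D. Zywina, \emph{Hilbert's irreducibility theorem and the larger sieve}, arXiv:1011.6465.

\bibitem{zbounds} D. Zywina, \emph{Bounds for Serre's open image theorem}, arXiv:1102.4656.

\bibitem{zindices} D. Zywina, \emph{Possible indices for the Galois image of elliptic curves over $\Q$}, arXiv:1508.07663.

\end{thebibliography}

\end{document}
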